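\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}

\title[The Entry-Exit Function of Almost Every System]{The Entry-Exit Function of Almost Every Smooth Slow-Fast System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where trajectories of $\dot p=\e f(p,z,\e)+H(p,z,\e)z$, $\dot z=G(p,z,\e)z$, with $(p,z)\in\R^n\times\R^m$, leave the invariant manifold $\{z=0\}$ after it has lost stability. The dimensions are arbitrary, and no diagonal structure, spectral gap or positivity is assumed. For almost every smooth system, in the sense of prevalence, the exit occurs when the integral of the spectral abscissa of $G(p,0,0)$ along the slow flow returns to zero. If a block triangular coupling pattern is prescribed, the integral is replaced by a maximum over chains of blocks. The exit time converges in measure as $\e\to0$ when $n\ge2$. When $n=1$, a very thin set of values of $\e$ has to be removed. We show that this removal is necessary, and that the formula fails on an open set of analytic systems. For one slow variable we deduce a criterion for the existence and stability of relaxation oscillations along which the fast eigenvalues may collide and cross arbitrarily.
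\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage of trajectories along the invariant manifold $M=\{z=0\}$ of a system
\begin{equation}\label{sys}
\begin{aligned}
&\dot p=\e f(p,z,\e)+H(p,z,\e)z,\\
&\dot z=G(p,z,\e)z,
\end{aligned}
\qquad (p,z)\in\R^n\times\R^m,
\end{equation}
where $f$ and the matrices $H$ and $G$ are $C^\infty$, and $\e>0$ is small. Any smooth system $\dot p=\e f+h$, $\dot z=g$ with $g$ and $h$ vanishing on $M$ can be written in this way. The \emph{limiting fast system} is
\begin{equation}\label{fast}
\dot p=H(p,z,0)z,\qquad \dot z=G(p,z,0)z,
\end{equation}
and the \emph{limiting slow system} on $M$, in the time $\tau=\e t$, is
\begin{equation}\label{slow}
p'=f(p,0,0).
\end{equation}
The stability of $M$ is governed by the matrix $L(p)=G(p,0,0)$.

A trajectory that lands at an attracting point $A$ of $M$ follows the solution $\varphi$ of \eqref{slow} with $\varphi(0)=A$, and it continues to do so for some time after $M$ has become repelling. If $m=1$, it leaves at the first $T>0$ for which $\int_0^TL(\varphi(\tau))\,d\tau=0$. The map $A\mapsto\varphi(T)$ is the \emph{entry-exit function}. Hsu and Ruan \cite{HR} extended it to any $m$ when $G$ is diagonal, and used it to locate relaxation oscillations. For general $G$ no formula has been available; see the recent account in Borsotti \cite{Bor}. The difficulty is that the eigenvalues of $L$ can collide, become complex and overtake one another. The exit then depends on transfers between modes that may be smaller than every power of $\e$, and that may cancel.

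Our objective is to solve this problem for almost every smooth system. Let $\alpha(L)$ be the \emph{spectral abscissa} of $L$, the largest real part of its eigenvalues. We prove (Theorem~\ref{thm1}) that for almost every system \eqref{sys} the exit time is the first positive root of
\begin{equation}\label{law}
\int_0^T\alpha\big(L(\varphi(\tau))\big)\,d\tau=0.
\end{equation}
Nothing is assumed about the eigenvalues of $L$ between the landing and the jumping point, except through this integral. Models often have invariant subspaces that force $G$ to be block triangular. The theorem holds within each such class as well, with \eqref{law} replaced by the max-plus formula \eqref{zeta}. The diagonal class gives the relation of \cite{HR}.

The words ``almost every'' and ``smooth'' are both needed (Theorem~\ref{thm2}). Relation \eqref{law} fails on an open set of real analytic systems. For $n=1$ it also fails, along a sequence $\e_k\to0$, on an open set of smooth systems. For $n\ge2$, almost every system has no exceptional values of $\e$. Theorem~\ref{thm3} applies the relation to relaxation oscillations with one slow variable and any number of coupled fast variables.

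The entry-exit function goes back to Beno\^it \cite{Ben}. For a single critical fast direction it has been studied by Liu \cite{Liu}, De Maesschalck and Schecter \cite{DS}, Hsu \cite{Hsu}, and Wang and Zhang \cite{WZ}. Kaklamanos, Kuehn, Popovi\'c and Sensi \cite{KKPS} treated two fast variables with one intersection of real eigenvalues. Borsotti \cite{Bor} treated direct sums of scalar matrices plus constant nilpotent parts. The closest result to ours is due to Beldiman and Halanay \cite{BH}. For mass-action networks with acyclic feeding they proved \eqref{law} in the irreducible case, and in the reducible case a max-plus recursion of the same form as \eqref{rec} that also allows nonlinear feeds. For linear cooperative systems see Bena\"im et al.\ \cite{BLSS}. In these two works $z\ge0$ and the off-diagonal entries of $L$ are nonnegative, which excludes cancellation and complex leading eigenvalues. The results just listed concern specified systems in special classes. Ours needs no such structure, but it does not decide whether one specified system is typical.

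Our upper bound on $|z|$ is the classical method of frozen coefficients (see Coppel \cite{Cop}). The lower bound uses the idea behind Millionshchikov's rotation method \cite{Mil}: a small perturbation can turn a solution toward the direction of fastest growth. Random perturbations have a similar effect on matrix cocycles (Young \cite{You}) and on non-selfadjoint operators (Hager and Sj\"ostrand \cite{HS}, Bordeaux Montrieux \cite{BM}). In the physics literature, Kumar, Gefen and Snizhko \cite{KGS} found that fast noise selects the currently dominant mode of a slowly varying linear system. In our setting there is no noise. A single smooth autonomous perturbation, independent of $\e$, has to act at every scale and on most trajectories of a nonlinear system.

Section~\ref{sec2} contains the statements, Section~\ref{sec3} the proofs, and Section~\ref{sec4} two examples.

\section{Main Theorems}\label{sec2}

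\subsection{The Assumptions}

Let $(I,\preceq)$ be a finite partially ordered set, and split $z$ into blocks $z_b\in\R^{m_b}$, $b\in I$. Let $\mathfrak A$ be the space of block matrices $\Xi$ with $\Xi_{ba}=0$ unless $a\preceq b$.

\begin{assumption}\label{as1}
The function $G$ takes values in $\mathfrak A$.
\end{assumption}

With a single block this is no restriction. With scalar, pairwise incomparable blocks it is the structure assumed in \cite{HR}. We put
\[
\alpha_b(p)=\alpha\big(L_{bb}(p)\big),\qquad |z|_b=\Big(\sum_{a\preceq b}|z_a|^2\Big)^{1/2}.
\]

As in \cite{HR}, some blocks may already be exponentially small at the entry. Fix numbers $\zeta^0_b$ with $\max_b\zeta_b^0=0$ and with $\zeta^0_a\le\zeta^0_b$ for $a\preceq b$. The basic case is $\zeta^0=0$. A \emph{datum} is a point $x=(p^0,z^0)$ with $z^0_b\neq0$ for all $b$. We write $(p_\e,z_\e)(\tau)$ for the solution of \eqref{sys}, in slow time, with initial value
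\begin{equation}\label{init}
p=p^0,\qquad z_b=e^{\zeta^0_b/\e}z^0_b\quad(b\in I).
\end{equation}

\begin{assumption}\label{as2}
The solution of \eqref{fast} that starts at the limit of \eqref{init} as $\e\to0$ tends to a point $(A,0)$, and $\alpha_b(A)<0$ whenever $\zeta^0_b=0$.
\end{assumption}

Let $\varphi$ solve \eqref{slow} with $\varphi(0)=A$. Define
\begin{equation}\label{zeta}
\zeta_b(\tau)=\max\Big\{\zeta^0_{b_1}+\sum_{i=1}^{l}\int_{s_{i-1}}^{s_i}\alpha_{b_i}(\varphi(s))\,ds\Big\},
\qquad V(\tau)=\max_b\zeta_b(\tau).
\end{equation}
The first maximum runs over all chains $b_1\prec\dots\prec b_l=b$ and all times $0=s_0\le s_1\le\dots\le s_l=\tau$. With a single block, $V(\tau)=\int_0^\tau\alpha(L(\varphi(s)))\,ds$.

\begin{assumption}\label{as3}
There is $T>0$ such that $\varphi$ is defined and injective on $[0,T]$, $V<0$ on $(0,T)$, and $V(T)=0$.
\end{assumption}

\begin{assumption}\label{as4}
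At $B=\varphi(T)$ we have $\alpha_b(B)\neq0$ whenever $\zeta_b(T)=0$.
\end{assumption}

A datum that satisfies Assumptions~\ref{as2}--\ref{as4} is called \emph{regular}. We will see that regular data form an open set, on which $A$, $T$ and $B$ are continuous. The actual \emph{exit time} from the tube of radius $r$ is
\[
T_{\e,r}(x)=\inf\{\tau\ge\sqrt\e:\ |z_\e(\tau)|=r\}.
\]

Next we define ``almost every''. Fix a smooth function $\psi:\R^n\times\R^m\to[0,1]$ that equals $1$ on $[-1,1]^{n+m}$ and has support in $(-2,2)^{n+m}$. For an integer $j_0\ge1$ let
\begin{equation}\label{W}
W_\omega(p,z)=\sum_{j\ge j_0}2^{-j^2}\sum_{k\in\mathbb Z^n}\psi(2^jp-k,2^jz)\,\Xi_{j,k},\qquad \omega=(\Xi_{j,k}).
\end{equation}
Here $\Xi_{j,k}\in\mathfrak A$, and all entries permitted by $\mathfrak A$ are independent and uniformly distributed in $[-1,1]$. We call $j$ the \emph{level} of $\Xi_{j,k}$. The space $\Omega$ of all $\omega$ is compact in the product topology, and $\omega\mapsto W_\omega$ is continuous into $C^\infty_{\rm loc}$. Each $C^k$-norm of $W_\omega$ is bounded uniformly in $\omega$, and the bound tends to zero as $j_0\to\infty$.

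A property holds for \emph{almost every system} if, for \emph{every} $(f,H,G)$ satisfying Assumption~\ref{as1} and every $j_0$, it holds for $(f,H,G+W_\omega)$ with probability one. This is prevalence in the sense of Hunt, Sauer and Yorke \cite{HSY}, with an explicit transverse measure. In particular, such a property holds on a $C^\infty$-dense set of systems.

\subsection{The Entry-Exit Relation}

Lebesgue measure is denoted by $|\cdot|$. A set $E\subset(0,1)$ is \emph{thin} if $|E\cap(0,\e)|=O(\e^k)$ for every $k$. Given a compact set $K$ of regular data and positive numbers $\delta$, $r$, $C$, let $D_\e$ be the set of $x\in K$ that violate one of the inequalities
\begin{gather}
|p_\e(\tau)-\varphi(\tau)|\le\delta,\quad
\big|\e\ln|z_\e(\tau)|_b-\zeta_b(\tau)\big|\le\delta
\quad(b\in I,\ \delta\le\tau\le T-\delta),\label{good1}\\
|T_{\e,r}-T|\le\delta,\qquad |p_\e(T_{\e,r})-B|\le\delta+Cr.\label{good2}
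\end{gather}

\begin{theorem}\label{thm1}
Fix $n$, the blocks, their order and $\zeta^0$. For almost every system \eqref{sys} there is a thin set $E$ with the following property. For each compact set $K$ of regular data there are $r_0,C>0$ such that, for all $r\in(0,r_0]$ and $\delta>0$:
\begin{enumerate}
\item[(i)] $\int_0^\e|D_s|\,ds\le e^{-c/\e}$ for some $c>0$ and all small $\e$;
\item[(ii)] $|D_\e|\to0$ as $\e\to0$ with $\e\notin E$;
\item[(iii)] if $n\ge2$, then $|D_\e|\to0$ as $\e\to0$, without exception.
\end{enumerate}
For every system, typical or not, $\liminf_{\e\to0}T_{\e,r}\ge T$ at every regular datum.
\end{theorem}

Thus $A\mapsto B$ is the entry-exit function, and a typical system has the shortest delay that its coupling pattern allows.

\subsection{The Exceptional Sets}

\begin{theorem}\label{thm2}
Consider $\dot p=\e$, $\dot z=G(p,z)z$, with $n=1$ and a single block. Let $x_0=(0,z^0)$ be a regular datum and $T=T(x_0)$. Assume one of the following.
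\begin{enumerate}
\item[(a)] $m=2$, $L_{12}>0$ on $[0,T]$, and there are $0<s_1<s_2<s_3<T$ such that the eigenvalues of $L$ are real and distinct at $s_1$ and $s_3$, and non-real at $s_2$.
\item[(b)] $m=3$, $L$ is real analytic, and near some $s\in(0,T)$ its eigenvalues are $\lambda$ and $\mu\pm i\nu$, where $\nu(s)\ne0$, $\mu(s)=\lambda(s)$ and $\mu'(s)>\lambda'(s)$.
\end{enumerate}
Then there are $d>0$ and a neighborhood of $x_0$ on which, for each $r>0$,
\[
T_{\e,r}(x)\ge T(x)+d.
\]
This holds along a sequence $\e_k\to0$ independent of $x$ in case \textup{(a)}, and for all small $\e$ in case \textup{(b)}.
\end{theorem}

Both hypotheses are open conditions, among smooth and among analytic systems respectively. They are compatible with regularity, which can be arranged by adding a scalar function of $p$ times the identity to $G$. So part (iii) of Theorem~\ref{thm1} is false for $n=1$, and the theorem has no analytic counterpart.

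\subsection{Relaxation Oscillations}

Now consider
\begin{equation}\label{sys2}
\dot p=\e f(p,z,\e),\qquad\dot z=g(p,z,\e),\qquad (p,z)\in\R\times\R^m,
\end{equation}
where $g$ vanishes on lines $M_i=\{z=z_i\}$, indexed by $i$ modulo $N$. No coupling pattern is imposed. Here ``almost every'' refers to adding to $g$ one independent copy of $W_\omega(p,z-z_i)(z-z_i)$ for each distinct line, with $j_0$ so large that the supports are disjoint. Put $f_i(p)=f(p,z_i,0)$, $L_i(p)=D_zg(p,z_i,0)$ and $\alpha_i=\alpha(L_i)$.

A \emph{singular cycle} consists of points $A_i$ and $B_i=A_{i+1}$ with the following properties.
\begin{enumerate}
\item[(C1)] The flow of $p'=f_i(p)$ carries $A_i$ to $B_i$ in positive time. The integral $\int_{A_i}^p\alpha_i/f_i$ is negative for $p$ strictly between them and vanishes at $B_i$. Moreover $\alpha_i(A_i)<0<\alpha_i(B_i)$.
\item[(C2)] At $A_i$ and at $B_i$, the number $\alpha_i$ is a simple eigenvalue of $L_i$, and all other eigenvalues have smaller real part.
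\item[(C3)] For $\dot z=g(B_i,z,0)$, both branches $\gamma_{i+1}^\pm$ of the one-dimensional strong unstable manifold of $z_i$ tend to $z_{i+1}$, tangentially to the leading eigenvector of $L_{i+1}(A_{i+1})$.
\end{enumerate}
Both branches appear because the side on which trajectories leave $M_i$ can change with $\e$. Let
\[
\Lambda=\prod_{i=1}^N\frac{\alpha_i(A_i)\,f_i(B_i)}{\alpha_i(B_i)\,f_i(A_i)}.
\]

\begin{theorem}\label{thm3}
For almost every system \eqref{sys2} there is a thin set $E$ such that every singular cycle with $|\Lambda|\ne1$ gives rise to a hyperbolic periodic orbit for all small $\e\notin E$. The orbit runs once or twice around the cycle, follows one of $\gamma_i^\pm$ at each jump, and approaches the cycle as $\e\to0$. It is orbitally asymptotically stable if $|\Lambda|<1$ and unstable if $|\Lambda|>1$.
\end{theorem}

We do not claim an analogue of this theorem for $n\ge2$.

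\subsection{Formulas for the Exponents}

We abbreviate $\alpha_b(\varphi(s))$ to $\alpha_b$ under integrals, maxima and minima.

\begin{proposition}\label{formulas}
We have $\zeta_a\le\zeta_b$ for $a\preceq b$. For $0\le\tau'\le\tau$,
\begin{equation}\label{rec}
\zeta_b(\tau)=\max\Big\{\zeta_b(\tau')+\int_{\tau'}^\tau\alpha_b,\ \max_{a\prec b,\ \tau'\le s\le\tau}\Big[\zeta_a(s)+\int_s^\tau\alpha_b\Big]\Big\}
\end{equation}
and, with $\Delta=\tau-\tau'$,
\begin{equation}\label{DP}
\max_{a\preceq b}\Big[\zeta_a(\tau')+\Delta\min_{[\tau',\tau]}\alpha_a\Big]
\le\zeta_b(\tau)\le
\max_{a\preceq b}\Big[\zeta_a(\tau')+\Delta\max_{[\tau',\tau]}\alpha_a\Big].
\end{equation}
For a regular datum the set $J=\{b:\zeta_b(T)=0,\ \alpha_b(B)>0\}$ is nonempty, and $V>0$ immediately after $T$. If $0<2\kappa<\alpha_b(B)$ for all $b\in J$, then
\begin{equation}\label{slope}
V(\tau)\le-2\kappa(T-\tau)\quad\text{for $\tau\le T$ close to $T$.}
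\end{equation}
\end{proposition}

\begin{proof}
A chain may end with an interval of length zero, which gives the monotonicity. Formula \eqref{rec} distinguishes whether the last switch occurs before or after $\tau'$. It implies the first inequality in \eqref{DP}. For the second, take an optimal chain. Among the blocks it uses on $[\tau',\tau]$, let $a$ have the largest $\max\alpha_a$. By monotonicity, the value accumulated up to $\tau'$ is at most $\zeta_a(\tau')$.

If $J$ were empty, \eqref{DP} with $\tau=T$ and small $\Delta>0$ would give $V(T)<0$. For $b\in J$, the function $\zeta_b$ grows at a rate greater than $2\kappa$ near $T$. So it becomes positive after $T$ and obeys the bound in \eqref{slope}. That bound is trivial when $\zeta_b(T)<0$. The remaining blocks have $\alpha_b(B)<0$, and for them we use induction along the order. For fixed $\tau'<T$ close to $T$, \eqref{rec} gives $\zeta_b(\tau)\le\max\{\zeta_b(\tau'),-2\kappa(T-\tau)\}$, and $\zeta_b(\tau')<0$.
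\end{proof}

\section{Proofs of the Theorems}\label{sec3}

The letters $c$ and $C$ denote positive constants, independent of $\e$, that may change from line to line. We begin with a standard lemma on linear equations.

\begin{lemma}\label{frozen}
Let $L_0$ be a real matrix, and consider $\dot y=\widehat L(t)y$ with $\|\widehat L(t)-L_0\|\le\eta$.
\begin{enumerate}
\item[(a)] Suppose $\kappa$ is not the real part of an eigenvalue of $L_0$. Split $y=y^++y^-$ according to the real parts above and below $\kappa$. In a suitable Euclidean norm, for each $\theta\in(0,1]$ and all small $\eta$, the cone $\{|y^-|\le\theta|y^+|\}$ is forward invariant. Inside it $\frac d{dt}|y^+|\ge\kappa|y^+|$, and outside it $\frac d{dt}|y^-|\le\kappa|y^-|$. In particular, there is $C$ such that a solution with $|y(t)|>Ce^{\kappa t}|y(0)|$ lies in the cone at time $t$.
\item[(b)] For each $\beta>0$ there are $\eta$ and $C$, uniform for $L_0$ in a compact set, such that the transition matrix satisfies, for $t\ge s$,
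\[
C^{-1}e^{(\alpha(L_0)-\beta)(t-s)}\le\|U(t,s)\|\le Ce^{(\alpha(L_0)+\beta)(t-s)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an inner product that makes the two subspaces orthogonal and satisfies $\pm\langle(L_0-\kappa)y^\pm,y^\pm\rangle\ge c|y^\pm|^2$. The perturbation changes $\frac d{dt}|y^\pm|$ by at most $C\eta|y|$. We have $|y|\le2|y^+|$ in the cone, and $|y|\le2|y^-|/\theta$ in the closure of its complement. For small $\eta$ and $y\neq0$ the two inequalities therefore hold strictly. On the boundary both hold, so the cone is invariant. For (b), take $\kappa$ slightly above and slightly below $\alpha(L_0)$. Uniformity follows from the continuity of $\alpha$ and a finite covering.
\end{proof}

Subdividing a compact interval, we obtain the following consequence. If $L_\e(\tau)$ converges uniformly to a continuous $L_0(\tau)$, then the transition matrices of $\e y'=L_\e(\tau)y$ satisfy, uniformly in $\tau'\le\tau$,
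\begin{equation}\label{upperU}
\e\ln\|U(\tau,\tau')\|\le\int_{\tau'}^\tau\alpha(L_0(s))\,ds+o(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}

Fix $(f,H,G)$ and $j_0$. A pair $(x,\omega)$ is \emph{regular} if $x$ is regular for $(f,H,G+W_\omega)$. A \emph{box} is a neighborhood $X\times\mathcal O$ of a pair, where $X$ is a closed ball and $\mathcal O\subset\Omega$ restricts finitely many entries to closed intervals.

In the next two propositions $(x_0,\omega_0)$ is a regular pair, and $A,\varphi,L,\alpha_b,\zeta_b,V,T$ refer to this pair. The solution $(p_\e,z_\e)$ belongs to a nearby pair $(x,\omega)$. Fix a ball $\mathbb B$ whose interior contains the fast orbit of Assumption~\ref{as2} and $\varphi([0,T])\times\{0\}$. Let $C_0\ge1$ bound $f$, $H$, $G+W_\omega$ and their first derivatives on $\mathbb B$, for all $\omega$ and all small $\e$. Put
\[
\ell_b(\tau)=\e\ln|z_\e(\tau)|_b.
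\]
By Assumption~\ref{as1}, $(z_a)_{a\preceq b}$ solves a homogeneous linear equation along the solution. Hence $\ell_b$ is $C_0$-Lipschitz while the solution is in $\mathbb B$. So is $\zeta_b$, by \eqref{DP}. Since $\ell_b(0)=\zeta_b(0)+O(\e)$,
\begin{equation}\label{start}
|\ell_b(\tau)-\zeta_b(\tau)|\le2C_0\tau+O(\e).
\end{equation}

\begin{proposition}\label{upper}
Let $0<T'<T$ and $\delta>0$. There are a box around $(x_0,\omega_0)$ and $r_*,c,C>0$ such that, for all pairs in the box and all small $\e$, the solution stays in $\mathbb B$ on $[0,T']$ and satisfies there
\begin{gather}
\ell_b\le\zeta_b+\delta,\qquad |z_\e(\tau)|\le Ce^{-c\tau/\e},\label{up1}\\
|p_\e(\tau)-\varphi(\tau)|\le\delta\quad\text{whenever }|z_\e(\tau)|\le r_*.\label{up2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Landing.} Let $z^{\rm l}$ collect the blocks with $\zeta_b^0=0$, and $z^{\rm s}$ the others. The equation for $z^{\rm s}$ is homogeneous, so $|z^{\rm s}|\le e^{-c/\e}$ on $[0,\tau_0]$ for a small $\tau_0\in(0,T')$. By Assumption~\ref{as2}, in an adapted norm,
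\[
\tfrac d{dt}|z^{\rm l}|\le-c|z^{\rm l}|+C|z^{\rm s}|
\]
in a fixed neighborhood of $(A,0)$. Given a small $d>0$, choose $t_*$ such that the limiting fast orbit is within $d$ of $(A,0)$ at time $t_*$. Along that orbit $|z|\ge2r_*>0$ on $[0,t_*]$. If the box and $\e$ are small, our solution has $|z|>r_*$ on $[0,t_*]$ and is within $2d$ of $(A,0)$ at $t_*$. For $t_*\le t\le\tau_0/\e$ we then have
\[
|z|\le Cd\,e^{-c(t-t_*)}+Ce^{-c/\e},\qquad \int_{t_*}^t|Hz|\,dt\le Cd,\qquad|p_\e-\varphi|\le Cd,
\]
the last by Gronwall's inequality. For small $\tau_0$ and $d$ these bounds keep the solution in the neighborhood. The number $\tau_0$ does not depend on $d$ or $\delta$.

\emph{Slow passage.} Put
\begin{equation}\label{const}
\tau_1=\frac{\delta}{12C_0},\qquad\beta=\frac\delta{16T}.
\end{equation}
We may assume that $\delta$ is so small that $\tau_1<\tau_0$, $\beta<1/3$, and $V\le-2\delta$ on $[\tau_0,T']$. Take $\eta$ from Lemma~\ref{frozen}(b) for the matrices $L_{bb}(\varphi(\tau))$. Divide $[\tau_1,T']$ by points $\tau_1<\tau_2<\cdots$ into intervals of equal length $\Delta$, on which $L\circ\varphi$ varies by less than $\eta/2$ and each $\alpha_b\circ\varphi$ by less than $\beta$. Write $\alpha_{b,i}=\alpha_b(\varphi(\tau_i))$.

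As long as $\ell_b\le\zeta_b+\delta$ for all $b$, the vector $z_\e$ is exponentially small after $\tau_1$, and hence $|p_\e-\varphi|\le Cd$. If $d$, the box and $\e$ are small, Lemma~\ref{frozen}(b) then applies to each diagonal block on each interval. With $t=(\tau-\tau_i)/\e$, variation of constants and induction along the order give
\[
|z_\e(\tau)|_b\le C(1+t)^{m}\max_{a\preceq b}\,|z_\e(\tau_i)|_a\,e^{(\alpha_{a,i}+\beta)t}.
\]
The induction uses $|z|_a\le|z|_b$ and $e^{\lambda(t-s)+\lambda's}\le\max\{e^{\lambda t},e^{\lambda't}\}$ for $0\le s\le t$. By \eqref{DP}, $\max_b(\ell_b-\zeta_b)$ increases by at most $2\beta\Delta+o(1)$ on each interval. With \eqref{start}, it stays below $\delta/4+2\beta T+o(1)<\delta$. The estimates therefore continue up to $T'$.
\end{proof}

The second bound in \eqref{up1}, with $\omega=0$, proves the last sentence of Theorem~\ref{thm1}.

The landing argument with $\e=0$ shows that Assumption~\ref{as2} is an open condition on $(x,\omega)$ and that $A$ is continuous. Hence $\varphi$ and $\zeta_b$ depend continuously on the pair. By \eqref{DP} with $\tau'=0$, $V$ is negative on an interval $(0,\tau_0]$ common to all nearby pairs. Since $V$ changes sign at $T$, its first positive zero persists and is continuous. Injectivity of $\varphi$ persists, and so do the inequalities $\zeta_b(T)<0$ and $\alpha_b(B)\ne0$. Thus the regular pairs form an open set.

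The next proposition is the main step. Let $j=j(\e)$ be the integer with $\e^2/2<2^{-j}\le\e^2$. For small $\e$, a given box places no restriction on level $j$.

\begin{proposition}\label{lower}
Let $0<T'<T$ and $\delta>0$. There are a box $X\times\mathcal O$ around $(x_0,\omega_0)$ and $c>0$ with the following property. For small $\e$, for $x\in X$, and for any values allowed by $\mathcal O$ of the coefficients of levels other than $j(\e)$, the event
\begin{equation}\label{bad}
\ell_b(\tau)<\zeta_b(\tau)-\delta\quad\text{for some $b\in I$ and $\tau\in[0,T']$}
\end{equation}
has conditional probability at most $e^{-c/\e}$.
\end{proposition}

\begin{proof}
Keep the notation of the previous proof. By \eqref{up1} there is $c_1>0$ with $|z_\e|\le e^{-c_1/\e}$ on $[\tau_1/2,T']$. On this interval
\begin{equation}\label{speed}
p_\e'=f(p_\e,0,\e)+O(e^{-c_1/\e}/\e).
\end{equation}
Refine the partition so that $\Delta<\tau_1/2$, $8C_0\Delta\le\min\{\delta,c_1\}$, and $\varphi'$ varies by less than $\frac14\min|\varphi'|$ on each interval of length $\Delta$. By shrinking the box we can then make the error in \eqref{up2} as small as we wish, without changing $c_1$.

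It suffices to show, for each $i$ and $b$, that the event
\begin{equation}\label{step}
\ell_b(\tau_{i+1})<\ell_b(\tau_i)+\Delta(\alpha_{b,i}-3\beta)
\end{equation}
has conditional probability at most $e^{-\beta\Delta/\e}$. Indeed, suppose none of these events occurs. Since $\ell_b\ge\ell_a$ for $a\preceq b$, \eqref{DP} shows that $\max_b(\zeta_b-\ell_b)$ increases by at most $4\beta\Delta$ from $\tau_i$ to $\tau_{i+1}$. So on $[0,T']$ it is at most $\delta/4+4\beta T+2C_0\Delta<\delta$.

\emph{Step 1: a term of \eqref{W} that the solution has not yet met.} Put $\rho=2^{-j}$, $P=p_\e(\tau_i)$ and $v=f(P,0,0)/|f(P,0,0)|$. Obtain $k\in\mathbb Z^n$ by rounding each coordinate of $P/\rho+4\sqrt n\,v$ to a nearest integer, with a fixed rule for ties. The support of the term $(j,k)$ lies within $O(\rho)$ of $(P,0)$, and inside the slab
\[
\rho\le\langle p-P,v\rangle\le7\sqrt n\,\rho.
\]
By \eqref{speed}, the derivative of $\langle p_\e-P,v\rangle$ is at least some $c>0$ on $[\tau_i-\Delta,\tau_{i+1}]$. During this period $p_\e$ is therefore in the slab only at times in $(\tau_i,\tau_i+C\rho)$. Also
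\[
p_\e(\tau_i+s)=P+s|f(P,0,0)|v+o(\rho)\qquad(0\le s\le C\rho),
\]
so $\psi(p_\e/\rho-k,0)=1$ during a slow time of at least $c\rho$.

For $\tau\le\tau_i-\Delta$, either $|z_\e|>r_*$ or $p_\e$ is close to $\varphi([0,\tau_i-\Delta])$. By injectivity, this arc has positive distance from $\varphi(\tau_i)$. Hence the solution does not meet the support of the term $(j,k)$ up to time $\tau_i$.

It follows that changing $\Xi_{j,k}$ changes neither the solution on $[0,\tau_i]$ nor the selected index $k$. We may thus fix $k$, fix all coefficients other than $\Xi=\Xi_{j,k}$ in such a way that $k$ is selected, and estimate the probability of \eqref{step} with respect to $\Xi$ alone. Fubini's theorem and summation over the disjoint events ``$k$ is selected'' then give the claim.

\emph{Step 2: reduction to a linear equation.} Let $\bar p$ be the function $p_\e$ obtained for $\Xi=0$. By \eqref{speed}, $|p_\e-\bar p|=O(e^{-c_1/\e}/\e)$ on $[\tau_i,\tau_{i+1}]$ for every $\Xi$. In the time $t=(\tau-\tau_i)/\e$, the vector $y=(z_a)_{a\preceq b}$ solves
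\[
\dot y=\big(\widehat L(t)+2^{-j^2}\chi(t)\,\Xi+R(t)\big)y,\qquad \|R\|\le Ce^{-c_1/\e}/\e .
\]
All matrices are restricted to the blocks $a\preceq b$. The matrix $\widehat L$ is the value of $G+W_\omega$ at $(\bar p,0,\e)$ for $\Xi=0$, and $\chi=\psi(\bar p/\rho-k,0)$. Thus $\widehat L$, $\chi$ and $y(0)$ do not depend on $\Xi$. By Step 1, $\chi\ge0$ is supported in $[0,t_1]$ with $t_1=C\e$, and $\int\chi\,dt\ge c\e$.

Let $y^\Xi$ be the solution with $R$ omitted and the same initial value. At $t=\Delta/\e$, Gronwall's inequality gives
\[
|y-y^\Xi|\le C\e^{-2}e^{(C_0\Delta-c_1)/\e}|y(0)|\le e^{-c_1/(2\e)}|y(0)|.
\]
Since $\Delta(\alpha_{b,i}-3\beta)\ge-2C_0\Delta\ge-c_1/4$, the event \eqref{step} implies
\begin{equation}\label{small}
|y^\Xi(\Delta/\e)|\le2e^{(\alpha_{b,i}-3\beta)\Delta/\e}|y(0)|.
\end{equation}

\emph{Step 3: varying one entry.} Let $U$ be the transition matrix of $\widehat L_{bb}$ from $t_1$ to $\Delta/\e$. By Lemma~\ref{frozen}(b), $\|U\|\ge ce^{(\alpha_{b,i}-\beta)\Delta/\e}$. Choose a coordinate $\mu$ in the block $b$ and a coordinate $\nu$ of $y$ with
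\[
|U\mathsf e_\mu|\ge\|U\|/\sqrt m,\qquad|y_\nu(0)|\ge|y(0)|/\sqrt m .
\]
These choices do not depend on $\Xi$, and the entry $(\mu,\nu)$ is permitted by $\mathfrak A$. Let $\Xi$ and $\Xi'$ differ only in this entry, where their values are $\xi$ and $\xi'$. Then $w=y^\Xi-y^{\Xi'}$ solves
\[
\dot w=(\widehat L+2^{-j^2}\chi\,\Xi)w+2^{-j^2}\chi\,(\xi-\xi')\,y^{\Xi'}_\nu\,\mathsf e_\mu,\qquad w(0)=0.
\]
As $b$ is the largest block present, $w$ has only a $b$-component. Since $t_1=O(\e)$,
\[
w(t_1)=2^{-j^2}(\xi-\xi')\,y_\nu(0)\Big(\int\chi\,dt\Big)\big(\mathsf e_\mu+O(\e)\big).
\]
Consequently
\[
|w(\Delta/\e)|=|Uw(t_1)|\ge c\,\e\,2^{-j^2}|\xi-\xi'|\,e^{(\alpha_{b,i}-\beta)\Delta/\e}|y(0)|.
\]
If both $\Xi$ and $\Xi'$ satisfy \eqref{small}, then
\[
|\xi-\xi'|\le C\e^{-1}2^{j^2}e^{-2\beta\Delta/\e}\le e^{-\beta\Delta/\e},
\]
because $j^2=O(\ln^2\e)$. Whatever the other entries are, \eqref{step} therefore confines $\xi$ to an interval of length $e^{-\beta\Delta/\e}$.
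\end{proof}

The exit itself requires no further randomness.

\begin{proposition}\label{exit}
Fix a system and a compact set $K$ of regular data. There are $r_0,C>0$ such that, for $r\le r_0$ and $\delta>0$, there is $\delta'>0$ with the following property. For small $\e$ and $x\in K$, \eqref{good1} with $\delta'$ in place of $\delta$ implies \eqref{good2}.
\end{proposition}

\begin{proof}
It is enough to work near one datum $x_0$, with jumping point $B_0$. Choose $\kappa$ as in \eqref{slope} for $x_0$, different from the real parts of the eigenvalues of $L(B_0)$. By Assumption~\ref{as4}, $J(x)\subset J(x_0)$ for $x$ near $x_0$, so the same $\kappa$ serves for these $x$. Lemma~\ref{frozen}(a), with $\theta=1$, applies to the equation for $z$ in a fixed neighborhood of $(B_0,0)$.

Take a small $s>0$ and put $s'=\kappa s/(2C_0)$. By \eqref{slope} and the Lipschitz bound,
\[
V(T-s')-V(T-s)\ge\tfrac32\kappa s.
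\]
With $\frac43$ in place of $\frac32$ this persists for neighboring data, so finitely many values of $s$ suffice. If $\delta'$ is small compared with $s'$ and $\kappa s$, then by \eqref{good1} $|z_\e|$ grows by a factor larger than $Ce^{\kappa s/\e}$ on $[T-s,T-s']$. Hence $z_\e(T-s')$ lies in the cone, and its size is at least $e^{-Cs/\e}$.

From then on $|z^+|$ is comparable to $|z|$ and grows at rate at least $\kappa$. So $|z|$ reaches $r$ within slow time $Cs$, and until then $\int|z|\,dt\le Cr$. Thus $p$ moves by at most $C(s+r)$, which keeps the solution in the neighborhood if $s$ and $r$ are small. By \eqref{up1} and compactness there is no exit on $[\sqrt\e,T-s']$. It remains to take $s$ small compared with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{exit} we need only consider \eqref{good1}, and only for rational $\delta$. At each regular pair choose $T'\in(0,T)$ with $T'>T-\delta/2$, and a box on which Propositions~\ref{upper} and~\ref{lower} hold with $\delta/4$. Shrink the box so that all its pairs are regular with $T'<T<T'+\delta$, and so that $\varphi$ and $\zeta_b$ on $[0,T']$ vary by less than $\delta/4$ over it. The interiors of countably many such boxes cover the regular pairs. For each $\omega$, finitely many of them cover $K\times\{\omega\}$. So it suffices to treat one box $X\times\mathcal O$.

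For $\omega\in\mathcal O$, let $S_\e$ and $S'_\e$ be the sets of $x\in X$ for which \eqref{bad} holds with $\delta/2$ and with $\delta/4$, respectively. For small $\e$, every $x\in X$ that violates \eqref{good1} lies in $S_\e\subset S_\e'$.

(i) By Proposition~\ref{lower} and Fubini's theorem, the expectation over $\mathcal O$ of $\int_0^{1/l}|S'_\e|\,d\e$ is at most $|X|e^{-cl}$ for large integers $l$. By Markov's inequality and the Borel--Cantelli lemma, almost surely the integral is at most $e^{-cl/2}$ for all large $l$. This proves (i).

(ii) Exhaust the regular data by compact sets $K_k$. Let $E_k$ be the set of $\e$ for which \eqref{good1} with $\delta=1/k$ fails on a subset of $K_k$ of measure greater than $1/k$. By (i) there is $\e_k\in(0,1)$ with $|E_k\cap(0,\e)|\le2^{-k}e^{-1/\sqrt\e}$ for $\e\le\e_k$. Then $E=\bigcup_kE_k\cap(0,\e_k)$ is thin and has the required property.

(iii) Let $\e,\e'\in[1/(l+1),1/l]$. By Gronwall's inequality, the two solutions with the same $(x,\omega)$ differ by at most $e^{Cl}|\e-\e'|$ at equal slow times in $[0,T']$. Also $|z_\e|_b\ge e^{-Cl}$ there. Hence there is $C_1$ such that, for large $l$,
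\begin{equation}\label{net}
S_\e\subset S'_{\e'}\quad\text{whenever }|\e-\e'|\le e^{-C_1l}.
\end{equation}
We claim that for every $\lambda>0$ and every integer $q\ge1$, and for small $\e$,
\begin{equation}\label{many}
\mathbb P\big(\omega\in\mathcal O,\ |S'_\e|\ge\lambda\big)\le(2|X|/\lambda)^q\,e^{-qc/\e},
\end{equation}
with $c$ from Proposition~\ref{lower}. Granting this, choose $q$ with $qc>C_1+1$, and sum \eqref{many} over an $e^{-C_1l}$-net in each interval $[1/(l+1),1/l]$. By the Borel--Cantelli lemma and \eqref{net}, almost surely $|S_\e|<\lambda$ for all small $\e$. Taking $\lambda=1,\frac12,\frac13,\dots$ proves (iii).

To prove \eqref{many}, let $\Gamma(x,\omega)$ be the arc $\varphi([0,T'])$ of the pair $(x,\omega)$. If $\Gamma(x',\omega)$ meets $\Gamma(x,\omega)$, then $A(x',\omega)$ lies on the slow orbit through $A(x,\omega)$. This orbit is a null set, because $n\ge2$. The map $x'\mapsto A(x',\omega)$ is a $C^1$ submersion. Indeed, it is locally the composition of the projection onto $\{z^{\rm s}=0\}$, a time map of \eqref{fast}, and the projection along the stable fibers of $M$ in that subspace (Fenichel \cite{Fen}). So such $x'$ form a null set. The measure
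\[
\big|\{x'\in X:\operatorname{dist}(\Gamma(x,\omega),\Gamma(x',\omega))\le3d\}\big|
\]
is upper semicontinuous in $(x,\omega)$ and decreases to zero with $d$. By compactness we can fix $d>0$ so that it is at most $\lambda/(2q)$ on the whole box.

Condition on all levels other than $j(\e)$. Let $\bar\omega$ be obtained from $\omega$ by setting level $j(\e)$ to zero; the distance between $\omega$ and $\bar\omega$ tends to zero uniformly as $\e\to0$. Cover the box by finitely many boxes on which \eqref{up2} holds with error $d/4$ and $\Gamma$ varies by less than $d/4$. We find that, for small $\e$ and any values of level $j(\e)$, the solution with datum $x$ meets on $[0,T']$ only those terms of that level whose centers lie within $d$ of $\Gamma(x,\bar\omega)$. It is therefore a function of their coefficients alone.

Call $(x_1,\dots,x_q)$ \emph{separated} if the arcs $\Gamma(x_i,\bar\omega)$ are pairwise more than $3d$ apart. For such a tuple the events $x_i\in S'_\e$ are conditionally independent. So the expected measure of the separated tuples in $(S'_\e)^q$ is at most $|X|^qe^{-qc/\e}$. On the other hand, if $|S'_\e|\ge\lambda$, choosing the points one at a time shows that this measure is at least $(\lambda/2)^q$. Markov's inequality gives \eqref{many}.
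\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Use $p$ as the independent variable. Let $U$ be the transition matrix of $\e z'=L(p)z$, and let $V(p)=\int_0^p\alpha(L)$. It suffices to find $[s',s'']\subset(0,T)$ and $c>0$ such that
\begin{equation}\label{loss}
\e\ln\|U(s'',s')\|\le V(s'')-V(s')-c
\end{equation}
for the values of $\e$ in question. To see this, decrease $c$ so that $V\le-c$ on $[s',s'']$. For $x$ near $x_0$, Proposition~\ref{upper} gives $|z|\le e^{(V(p)+c/6)/\e}$ on that interval. The nonlinear terms are $O(|z|^2)$, so variation of constants, \eqref{upperU} and \eqref{loss} give $|z(s'')|\le e^{(V(s'')-c/2)/\e}$. Choose $d>0$ with $V\le c/4$ on $[0,T+2d]$. By \eqref{upperU} and continuation, $|z|\le e^{(V(p)-c/3)/\e}$ on $[s'',T+2d]$. This gives the conclusion.

\emph{Case} (a). Take short intervals around $s_1$ and $s_3$, and let $[s',s'']$ be their convex hull. Write $U(s'',s')=U_3U_2U_1$, where $U_1$ and $U_3$ belong to the short intervals. By Lemma~\ref{frozen}(b) and Liouville's formula, the two singular values of $U_1$ grow at rates close to the two eigenvalues of $L(s_1)$. So their ratio is at most $e^{-c/\e}$, and the same holds for $U_3$.

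Let $u_\e$ be the long axis of the image of the unit circle under $U_1$, and let $w_\e$ be the line most contracted by $U_3$. Both lines depend continuously on $\e$. Consider the cones of Lemma~\ref{frozen}(a) at $s_1$ and $s_3$, with $\kappa$ the mean of the two eigenvalues. Vectors in a cone grow at rate at least $\kappa$. Hence $w_\e$ lies outside the cone at $s_3$, and $u_\e$ is exponentially close to the cone at $s_1$. Each line thus avoids a fixed direction, and has a continuous angle that stays bounded as $\e\to0$.

Write $z=|z|(\sin\vartheta,\cos\vartheta)$. At $\vartheta\in\pi\mathbb Z$ we have $\e\vartheta'=L_{12}>0$, so $\vartheta$ never decreases by more than $\pi$. Near $s_2$ there is no real eigenvector, so $\e\vartheta'\ge c$ there. The angle of $U_2u_\e$ is therefore continuous in $\e$ and tends to infinity as $\e\to0$. By the intermediate value theorem, $U_2u_\e=w_\e$ along a sequence $\e_k\to0$.

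Up to relative errors $e^{-c/\e}$, the matrix $U_1$ has range $u_\e$ and $U_3$ has kernel $w_\e$. Along the sequence, then,
\[
\|U_3U_2U_1\|\le3e^{-c/\e}\|U_3\|\,\|U_2\|\,\|U_1\|,
\]
and \eqref{loss} follows from \eqref{upperU}.

\emph{Case} (b). We use the following case of Neishtadt's theorem \cite{Nei}. Let $\e y'=F(p,y)$ be a real analytic planar equation with a curve of equilibria $Y(p)$. Suppose that its eigenvalues are non-real and cross the imaginary axis transversally from left to right at $p=s$. Then there are $s'<s<s''$, as close to $s$ as we wish, such that all solutions starting at $s'$ in a fixed neighborhood of $Y(s')$ are $O(\e)$-close to $Y$ on $[s'+C\e|\ln\e|,s'']$.

Apply this to the equation induced by $\e z'=L(p)z$ in an affine chart of the projective plane. The eigenline of $\lambda$ is an equilibrium, with eigenvalues $\mu-\lambda\pm i\nu$. So for a fixed open set of directions, $\e\ln|z|$ increases by $\int_{s'}^{s''}\lambda+o(1)$. This set contains a basis, whence $\e\ln\|U(s'',s')\|\le\int_{s'}^{s''}\lambda+o(1)$. Since $\alpha(L)=\mu>\lambda$ on $(s,s'']$, we obtain \eqref{loss}.\qed

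\subsection{Proof of Theorem~\ref{thm3}}

In the variable $z-z_i$, system \eqref{sys2} has the form \eqref{sys} with $H=0$. Conditioning on the perturbations at the other lines, we see that almost surely Theorem~\ref{thm1} holds at every line. Let $E$ be the union of the resulting thin sets. Our task is to pass from convergence in measure to $C^1$ convergence.

Consider one passage and drop its index. We may assume $z_i=0$ and $f>0$ along the passage. Put $V(p)=\int_A^p\alpha/f$, and define $Q$, from a neighborhood of $A$ to a neighborhood of $B$, by $V(Q(p))=V(p)$.

Let $v$ be the leading eigenvector of $L(A)$. Near $(A,0)$ we use the chart
\[
z=\sigma e^{u}(v+y),\qquad\sigma=\pm1,\quad|y|\le\theta,
\]
where $y$ lies in the complementary invariant subspace. The norm is that of Lemma~\ref{frozen}(a), with $\kappa$ separating the leading eigenvalue from the others, and $|v|=1$. The equations become
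\[
\dot p=\e f,\qquad\dot u=\lambda(p,y,e^u,\e),\qquad\dot y=Y(p,y,e^u,\e),
\]
with smooth $\lambda$ and $Y$ and with $\lambda(A,0,0,0)=\alpha(A)$. Take $\theta$ small, and then $|p-A|$, $e^u$ and $\e$ small. Then the ball $|y|\le\theta$ is forward invariant, and
\begin{equation}\label{contr}
\big\langle D_y(Y/|\lambda|)\,w,w\big\rangle\le-c|w|^2 .
\end{equation}
Near $(B,0)$ there is a chart with the same properties, which we mark by tildes. For a small $r$ let $\Sigma=\{u=\ln r\}$ and $\widetilde\Sigma=\{\tilde u=\ln r\}$. By (C3), either incoming branch crosses $\Sigma$ at a point $x_0$ in the interior of the chart. Let $\tilde y^\pm(p)$ be the points at which the two strong unstable branches of $\dot z=g(p,z,0)$ meet $\widetilde\Sigma$.

\begin{proposition}\label{C1}
There are a neighborhood $X$ of $x_0$ in $\Sigma$ and signs $\tilde\sigma(\e)$ such that, for small $\e\notin E$, the flow defines a transition map from $X$ to the component of $\widetilde\Sigma$ with sign $\tilde\sigma(\e)$. Its $C^1$-distance from
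\[
(p,y)\mapsto\big(Q(p),\,\tilde y^{\tilde\sigma(\e)}(Q(p))\big)
\]
tends to zero as $\e\to0$ with $\e\notin E$.
\end{proposition}

\begin{proof}
For a small $d>0$, choose $A_-<A<A'$ in the first chart and $B_-<B'<B_+<B$ in the second, with $V(A')=V(B')=-d$. We insert the sections $S=\{u=-d/\e\}$ and $\widetilde S=\{\tilde u=-d/\e\}$.

\emph{Step 1: the two ends.} From $\Sigma$ to $S$, take $s=\ln r-u$ as the independent variable. Then $dp/ds=\e f/|\lambda|$ and $dy/ds=Y/|\lambda|$, on an interval of length $O(1/\e)$. By \eqref{contr}, first derivatives with respect to the initial point satisfy
\[
|\partial p|'\le C\e(|\partial p|+|\partial y|),\qquad|\partial y|'\le-c|\partial y|+C|\partial p|,
\]
so they are bounded. Second derivatives satisfy the same inequalities with additional terms $C\e$ and $C$, respectively. Thus the map $\Sigma\to S$ is bounded in $C^2$, uniformly in $\e$. The same argument applies to $\widetilde S\to\widetilde\Sigma$.

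By \eqref{contr}, $y$ is $o(1)$-close to the leading eigenline of $L(p)$, except on an $s$-interval of length $o(1/\e)$. The same is true of $\tilde y$. Hence $V(p)$ changes by $-d+o(1)$ under the first map and by $d+o(1)$ under the second. On bounded $s$-intervals before $\widetilde\Sigma$, the variable $p$ is constant up to $O(\e)$. So \eqref{contr} also gives $\tilde y-\tilde y^\pm(p)\to0$ on $\widetilde\Sigma$.

\emph{Step 2: a reference solution.} Let $Z_\e(p)$ solve the linearized equation
\begin{equation}\label{lin}
\e\,dZ/dp=G(p,0,\e)Z/f(p,0,\e),
\end{equation}
with $Z_\e(A_-)$ a positive multiple of $v$. In the first chart write $Z_\e=e^{u_\e(p)}(v+y_\e(p))$, normalized by $u_\e(A)=0$. Away from $A_-$, the function $y_\e$ is exponentially close, with its derivatives, to an attracting slow manifold \cite{Fen}. So $y_\e$ and $\e u_\e$ are bounded in each $C^k$ there, and $\e u_\e\to V$.

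Along a solution from $X$, the difference $w=y-y_\e(p)$ satisfies an equation $dw/ds=\mathcal Y(p,w,re^{-s},\e)$. Here $\mathcal Y$ has uniformly bounded derivatives in its first three arguments, $\mathcal Y(p,0,0,\e)=0$, and $D_w\mathcal Y$ satisfies \eqref{contr} with a smaller $c$. In particular, the $p$-derivatives of $\mathcal Y$ are $O(|w|+e^{-s})$. It follows successively that $w$ and its first and second derivatives in $x\in X$ are $O(e^{-cs})$. On $S$ they are $O(e^{-c/\e})$.

\emph{Step 3: the middle part.} Let $p_1(x)$ be the value of $p$ on $S$. Beyond $S$ we regard $z$ as a function of $(p,x)$. We claim that, if $X$ is small, then for $p\in[B_-,B_+]$
\begin{equation}\label{mid}
z=\sigma e^{-d/\e-u_\e(p_1)}Z_\e(p)+R,\qquad|\partial^kR|\le e^{(V(p)-c)/\e}\quad(k\le2),
\end{equation}
where $c$ need not be decreased when $X$ shrinks further.

Given a small $\beta>0$, take $X$ so small that $|V(p_1)+d|\le\beta$. On $[p_1,B_+]$ we have $V\le-c_0$, with $c_0>0$ independent of $\beta$. By \eqref{upperU}, the transition matrices from $p'$ to $p$ are at most $e^{(V(p)-V(p')+\beta)/\e}$. This holds for \eqref{lin}, for the equation of $z$ regarded as linear, and for its variational equation. Differentiation with respect to $p$ or $p_1$ costs only powers of $1/\e$, and the source in the second variational equation is quadratic in the first variations. Hence $z$ and its derivatives up to order two are at most $e^{(V(p)+C\beta)/\e}$.

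By variation of constants, $R$ is the sum of two terms. One is the solution of \eqref{lin} with value $\sigma e^{-d/\e}w$ at $p_1$. Relative to the bound just obtained, it gains the exponential factor of Step 2. The other is the integral of the nonlinear terms, which vanish to second order in $z$. It gains $e^{-c_0/\e}$. The same gains hold for two derivatives. Taking $\beta$ small proves \eqref{mid}.

\emph{Step 4: one good trajectory controls all.} Points near $x_0$ are regular data, and their trajectories cross $\Sigma$ near $x_0$ within a bounded positive or negative fast time. By Theorem~\ref{thm1}(ii), for any $\delta>0$ and all small $\e\notin E$, some datum within $\delta$ of $x_0$ satisfies \eqref{good1}. If $\delta$ is small, $R$ is negligible in \eqref{mid} for its trajectory. Letting $\delta\to0$, we conclude that
\[
\e\ln|Z_\e(p)|\to V(p)\quad\text{uniformly on $[B_-,B_+]$, as $\e\to0$, $\e\notin E$.}
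\]
Thus $Z_\e$ grows there at the leading rate. By Lemma~\ref{frozen}(a), it enters the second chart before $p=(B_-+B')/2$. Near $B'$ we may therefore write $Z_\e=\pm e^{\tilde u_\e(p)}(\tilde v+\tilde y_\e(p))$, with a sign that depends only on $\e$. As in Step 2, $\tilde y_\e$ and $\e\tilde u_\e$ are bounded in each $C^k$, and $\e\tilde u_\e\to V$ in $C^1$.

Now the first term of \eqref{mid} dominates for \emph{every} $x\in X$, provided $\beta<c/4$. Near $B'$ we obtain
\[
\e\tilde u=-d-\e u_\e(p_1)+\e\tilde u_\e(p),\qquad\tilde y=\tilde y_\e(p),
\]
up to errors that are exponentially small in $C^2$. Since $V'(B')>0$, the implicit function theorem shows that the point where the solution meets $\widetilde S$ is bounded in $C^2$ as a function of $x$. At this point $V(p)=V(p_1)+o(1)$.

With Step 1, the whole transition map is bounded in $C^2$, and its uniform distance from the stated map tends to zero. Interpolation gives convergence in $C^1$.
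\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Along $\gamma_{i+1}^\pm$, the flow from $\widetilde\Sigma_i$ to $\Sigma_{i+1}$ is a regular perturbation of the limiting fast flow, which preserves $p$. By Proposition~\ref{C1}, the incoming branch and $\e$ determine the outgoing branch at each line. One turn around the cycle thus defines a map of $\{\gamma_1^+,\gamma_1^-\}$ to itself. This map has a point of period $k\in\{1,2\}$.

Let $P=Q_N\circ\dots\circ Q_1$. Then $P(A_1)=A_1$, and differentiating $V_i(Q_i(p))=V_i(p)$ gives $P'(A_1)=\Lambda$. The return map for $k$ turns is $o(1)$-close in $C^1$ to a map of the form $(p,y)\mapsto(P^k(p),y_*(p))$. Only finitely many such maps occur, one for each sequence of branches. Each fixes the point of $\Sigma_1$ on the selected branch, with multipliers $\Lambda^k,0,\dots,0$. Since $|\Lambda|\ne1$, this fixed point is hyperbolic and persists. The perturbed fixed point and its multipliers approach the unperturbed ones, which gives the periodic orbit and its stability.
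\end{proof}

\section{Examples}\label{sec4}

\subsection{Two Modes That Exchange Dominance}

Let $\dot p=\e$, $H=0$, $A=0$ and $\zeta^0=0$. Take two uncoupled blocks with $\alpha_1=-1$ and $\alpha_2=p-3$, so that dominance changes at $p=2$. This system belongs to several classes $\mathfrak A$, and \eqref{zeta} gives the following exit times.
\[
\begin{array}{l|l|c}
\text{coupling allowed}&V(\tau)&T\\ \hline
\text{none}&\max\{\int_0^\tau\alpha_1,\ \int_0^\tau\alpha_2\}&6\\[2pt]
2\prec1&\max\{\int_0^\tau\alpha_1,\ \int_0^\tau\alpha_2\}&6\\[2pt]
1\prec2&\int_0^\tau\max\{\alpha_1,\alpha_2\}&3+\sqrt5\\[2pt]
\text{arbitrary}&\int_0^\tau\max\{\alpha_1,\alpha_2\}&3+\sqrt5
\end{array}
\]
By Theorem~\ref{thm1}, almost every small perturbation within a class has a limiting exit time close to the listed value. The first row is the relation of \cite{HR}. The next two agree with the two relations found in \cite{KKPS}. The last row shows that an arbitrarily weak typical coupling changes the diagonal prediction by an amount of order one.

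Now let the first block be scalar, and let the second have eigenvalues $p-3\pm i$. Theorem~\ref{thm2}(b) applies to every nearby analytic $G(p,z)$. Each such system exits strictly later than \eqref{law} predicts, whereas almost every nearby smooth system obeys \eqref{law}.

\subsection{A Cycle Through Colliding Eigenvalues}

Let $m=2$. In polar coordinates near the unit circle, let the fast equation be
\[
\dot\varrho=-2(\varrho-1),\qquad\dot\vartheta=-p\sin\vartheta.
\]
The lines through $z_1=(1,0)$ and $z_2=(-1,0)$ are invariant, with $\alpha_1=-p$ and $\alpha_2=p$ near $[-1,1]$. Choose $f$ so that $f_1=-1$ and $f_2=(4-3p+5p^3)^{-1}$ there. Since $f_2>0$ and $\int_{-1}^1p\,(4-3p+5p^3)\,dp=0$, the points $A_1=B_2=1$ and $A_2=B_1=-1$ form a singular cycle. Its branches $\gamma_i^\pm$ are the two half circles, and $\Lambda=1/3$.

Modify $g$ near $z_1$ for $|p|\le1/2$, replacing $L_1$ there by any smooth family that preserves (C1). The eigenvalues may collide, become complex and separate again any number of times. Conditions (C2) and (C3) and the value of $\Lambda$ are unchanged. Since $\Lambda\neq1$, the singular cycle persists under small perturbations that keep the two lines invariant. By Theorem~\ref{thm3}, almost every such perturbation has a stable relaxation oscillation for all small $\e$ outside a thin set.

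\end{document}
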